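\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:linear}}
\newtheorem*{thmB}{Theorem \ref{thm:exhaustion}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Fur}{F^{\mathrm{ur}}}
\newcommand{\tX}{\widetilde{X}}
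\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Exhaustion for extended Deligne--Lusztig varieties]{Exhaustion theorems for extended Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stasinski attached extended Deligne--Lusztig varieties to tamely ramified tori in $\GL_n$ and $\SL_n$, and showed that they afford all the irreducible representations of $\SL_2(\Fq[[\varpi]]/(\varpi^2))$ for odd $q$. Let $F$ be any non-archimedean local field, of residue characteristic $p$. We prove that such varieties afford all the irreducible representations of $\GL_n(\cO_F/\varpi^m)$ and $\SL_n(\cO_F/\varpi^m)$, for every $m$, if and only if $(n,p)\neq(2,2)$. In the exceptional case a wildly ramified quadratic extension suffices. In particular, Stasinski's question on supercuspidal types has a positive answer.

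For odd $p$ we prove a stronger statement. The exhaustion theorem of Deligne and Lusztig holds for every tame extension of even degree and at every level of truncation. This is true for any reductive group scheme for which $p$ is good.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO_F$, prime element $\varpi$, and residue field $\Fq$ of characteristic $p$. For a reductive group scheme $\bG$ over $\cO_F$ and $m\geq1$, put $G_{F,m}=\bG(\cO_F/\varpi^m)$. Deligne and Lusztig proved that each irreducible representation of $G_{F,1}$ has non-zero multiplicity in one of their virtual representations $R_T(\theta)$ (\cite{DL}, Corollary~7.7). Their construction was carried over to $m\geq2$ by Lusztig \cite{Lu79,Lu04} and Stasinski \cite{St09}. It then involves only unramified tori, and the exhaustion theorem fails, already for $\SL_2$ and $m=2$.

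To find the missing representations, Stasinski \cite{St11} introduced \emph{extended Deligne--Lusztig varieties} for $\GL_n$ and $\SL_n$. One chooses an extension $L$ of degree $e$ of the maximal unramified extension $\Fur$, and an integer $r$ with $\lceil r/e\rceil=m$. If $L/\Fur$ is tame, then $G_{F,m}$ is the group of fixed points in $G_{L,r}=\bG(\cO_L/\mathfrak{p}_L^r)$ of a pair $\Sigma=\{\phi,\sigma\}$, consisting of a Frobenius and a generator of $\Gal(L/\Fur)$. A Borel subgroup $\bB'$ over $\cO_L$ containing a rational, possibly ramified, torus then gives a variety $\tX^{\Sigma}_{L,r}(\bB')$ with commuting actions of $G_{F,m}$ and a finite group $S/S^0$. The main result on these varieties (\cite{St11}, Theorem~5.1) concerns $n=e=2$ and $r=3$, with $F$ of odd positive characteristic. It states that for a particular $\bB'$,
\begin{equation}\label{eq:St}
\tX^{\Sigma}_{L,3}(\bB')/(Z^1_{L,3})^{\phi}\cong G_{F,2}/Z^1_{F,2}U^1_{F,2}.
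\end{equation}
Here $\mathbf{Z}$ is the centre, $\bU$ is the upper unitriangular group, and superscripts denote congruence subgroups. Together with computations of Lusztig, this gives exhaustion for $\SL_2(\Fq[[\varpi]]/(\varpi^2))$, $q$ odd. Two questions are raised in \cite{St11}, Section~6. Do the extended varieties afford every irreducible representation in general? If $p\nmid n$, do they at least afford the types of the supercuspidal representations of $\GL_n(F)$?

Several families of representations have since been realised geometrically. Chen and Stasinski \cite{CS1,CS2} identified the generic representations given by the unramified varieties, and the unramified theory has been developed much further by Chan \cite{Chan}, Nie \cite{Nie} and others. For $F$ of positive characteristic, Chen \cite{ChenFlags} used flags to define a different family of varieties. It affords the nilpotent and the regular representations of $\GL_n(\cO_F/\varpi^m)$, and the nilpotent ones for $\SL_n$ when $p\nmid n$. Ivanov \cite{Iv1,Iv2} treated ramified tori in $\GL_2$ by affine Deligne--Lusztig varieties. Recently Ivanov and Nie \cite{IN} constructed varieties for tamely ramified tori which, for large $q$, give all the tame supercuspidal representations; see also \cite{LNY}. These results concern other varieties and particular classes of representations, and to our knowledge both questions have remained open. We answer them here.

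We call an extended variety \emph{admissible} if it is attached to a rational torus as in \cite{St11} (see Definition~\ref{def:admissible}), and \emph{tame} if $L/\Fur$ is tame. A representation \emph{occurs} in the cohomology of $X$ if it is a constituent of some $H^i_c(X)=H^i_c(X,\Ql)$, where $\ell\neq p$.

\begin{thmA}
Let $\bG$ be $\GL_n$ or $\SL_n$, with $n\geq2$.
\begin{enumerate}
\item[(a)] If $(n,p)\neq(2,2)$, then for every $m$, every irreducible representation of $G_{F,m}$ occurs in the cohomology of a tame admissible variety with $G^{\Sigma}_{L,r}=G_{F,m}$.
\item[(b)] If $n=p=2$, this is false for every $m\geq5$.
\item[(c)] For all $n$ and $p$, and all $m\geq2$, there is a separable quadratic extension $L/\Fur$ and an admissible variety $\tX^{\Sigma}_{L,2m}(\bB')$ which is finite and contains a free $G_{F,m}$-orbit. It therefore affords every irreducible representation of $G_{F,m}$.
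\end{enumerate}
\end{thmA}

Since $p\nmid n$ excludes the exceptional pair, part (a) settles the question on types. Part (c) depends on the freedom to take $r=2m$, whereas \eqref{eq:St} has $r=2m-1$. Our second result shows that for odd $p$ one may prescribe $r$, and also $L$ among the tame extensions of even degree. It holds for general reductive groups and for the alternating sum $H^*_c=\sum_i(-1)^iH^i_c$. For $\theta\in\Irr(S/S^0)$, let $R_{\bB'}(\theta)$ be the $\theta$-part of $H_c^*(\tX^{\Sigma}_{L,r}(\bB'))$.

\begin{thmB}
Let $\bG$ be a reductive group scheme over $\cO_F$, with $p$ odd. Let $L/\Fur$ be tame of even degree $e$, and let $r=e(m-1)+r_0$ with $1\leq r_0\leq e$. If $m\geq2$ and $r_0\leq e/2$, assume that $p$ is good for $\bG$. Then for every $\rho\in\Irr(G_{F,m})$ there exist an admissible $\bB'$ and $\theta\in\Irr(S/S^0)$ such that $\langle\rho,R_{\bB'}(\theta)\rangle\neq0$.
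\end{thmB}

All odd primes are good for classical groups. For $r=1$ the statement is the theorem of Deligne and Lusztig, which we use. For $\SL_2$ with $e=2$ and $r=3$ it contains the exhaustion result of \cite{St11}. Proposition~\ref{prop:negative} shows that the condition on the parity of $e$ cannot be removed.

The paper is organised as follows. Section~\ref{sec:notation} recalls the varieties. In Section~\ref{sec:finite} we use Kostant's cascade of orthogonal roots \cite{Kostant} to construct a Borel subgroup whose extended variety is finite, and we determine its orbits. For $\GL_n$ and $\SL_n$, with $p$ odd, $e=2$ and $r\geq2$, this variety is a disjoint union of $q^{[r/2]\operatorname{rk}\bG-[n/2]}$ copies of
\[
G_{F,m}\quad(r=2m),\qquad\text{or}\qquad G_{F,m}/U_{F,m}^{m-1}\quad(r=2m-1).
\]
This extends \eqref{eq:St} to all $n$ and $r$, and to fields of characteristic zero. When $r=2m-1$, the remaining representations require varieties of positive dimension, which we obtain from twisted Levi subgroups. The guide here is Hill's Jordan decomposition \cite{Hill}. The necessary formula for Lusztig induction is proved in Section~\ref{sec:induction}, and Theorem~\ref{thm:exhaustion} follows in Section~\ref{sec:exhaustion}. Section~\ref{sec:linear} treats $p=2$ and completes the proof of Theorem~\ref{thm:linear}. In the last section we describe what is left open.

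\section{Notation and general facts}\label{sec:notation}

Put $k=\overline{\mathbb{F}}_q$, $\cO=\cO_{\Fur}$, $\cO_m=\cO/\varpi^m$ and $\cO_{F,m}=\cO_F/\varpi^m$. Let $L_0/F$ be a totally ramified extension of degree $e$ which is either tame or separable quadratic, and let $\pi$ be a prime element of $L_0$. Put $L=L_0\Fur$ and $\cO_{L,r}=\cO_L/\pi^r$. Let $\phi$ be the Frobenius of $L/L_0$, let $\sigma$ generate the cyclic group $\Gal(L/\Fur)$, and put $\Sigma=\{\phi,\sigma\}$. We always write
\[
r=e(m-1)+r_0,\qquad 1\leq r_0\leq e,
\]
so that $\cO_m\subseteq\cO_{L,r}$. In the tame case we choose the prime elements so that $\pi^e=\varpi$. Then $\sigma(\pi)=\zeta\pi$ with $\zeta$ a primitive $e$th root of unity, and $\cO_L=\bigoplus_{0\leq i<e}\cO\pi^i$ shows that $\cO_{L,r}^{\sigma}=\cO_m$ and $\cO_{L,r}^{\Sigma}=\cO_{F,m}$.

In \cite{St11} the extension $L_0/F$ is taken to be Galois. The definitions do not need this, and we do not require it. In Theorem~\ref{thm:linear} the extra freedom is used only in part (a) for $p=2$.

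For a smooth affine group scheme $\mathbf{H}$ over the appropriate ring, write $H_{L,r}=\mathbf{H}(\cO_{L,r})$, $H_m=\mathbf{H}(\cO_m)$ and $H_{F,m}=\mathbf{H}(\cO_{F,m})$. The first two are algebraic groups over $k$ via the Greenberg functor. In mixed characteristic we pass to perfections, which does not change \'etale cohomology. A superscript $j$ denotes the kernel of reduction modulo $\pi^j$ in $H_{L,r}$, and modulo $\varpi^j$ in the other two groups. The Lie algebra of $\mathbf{H}$ over $\cO_j$ is $\mathfrak{h}_j$, and $\mathfrak{h}=\mathfrak{h}_1$.

For $1\leq j<r$ we have $G^j_{L,r}/G^{j+1}_{L,r}\cong\fg$. We call the image of an element of $G^j_{L,r}$ its \emph{leading term}, and similarly for $G_m$. Commutators induce the Lie bracket on leading terms. If $2j\geq m$, then $G_m^j\cong\fg_{m-j}$, compatibly with $\phi$ and the adjoint action. Recall that $\bG$ splits over $\cO$, that it has a Borel subgroup over $\cO_F$, and that maximal tori of its special fibre lift to $\cO_F$.

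\subsection{The varieties}
Let $\bB'$ be a Borel subgroup of $\bG\times\cO_L$ with unipotent radical $\bU'$. Abbreviate $B'=B'_{L,r}$ and $U'=U'_{L,r}$, and put
\[
Y=\{y\in G_{L,r}\mid y^{-1}\phi(y)\in\phi(U'),\ y^{-1}\sigma(y)\in\sigma(B')\},\qquad S=Y\cap B'.
\]
Then $S=\{b\in B'\cap\phi(B')\cap\sigma(B')\mid b^{-1}\phi(b)\in\phi(U')\}$. This is a group acting on $Y$ by right multiplication. The \emph{extended Deligne--Lusztig variety} of $\bB'$ is
\[
\tX=\tX^{\Sigma}_{L,r}(\bB')=Y/S^0.
\]
It has a left action of $G_{F,m}$ and a right action of $S/S^0$. If $\bB'=\lambda\bB\lambda^{-1}$ with $\bB$ defined over $\cO_F$, then $y\mapsto y\lambda$ identifies it with the variety $\tX^{\Sigma}_{L,r}(\lambda)$ of \cite{St11}, Section~4, and $\lambda^{-1}S\lambda$ is the group $S(\lambda)$ defined there.

Suppose that $\bG$ is $\GL_n$ or $\SL_n$. An element $x\in G_m$ is \emph{regular} if its reduction modulo $\varpi$ has a cyclic vector. Its centraliser is then $\cO_m[x]\cap G_m$. If $x$ also has distinct eigenvalues in $\cO_{L,r}$, this centraliser is a \emph{quasi-Cartan} subgroup. As in \cite{St11}, Section~4, we do not ask that $x$ itself be fixed by $\phi$; for small $q$ that would exclude even the diagonal torus.

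\begin{defn}\label{def:admissible}
We call $\bB'$ and its variety \emph{admissible} if the generic fibre of $\bB'$ contains a maximal torus defined over $F$ and if, when $\bG$ is $\GL_n$ or $\SL_n$, the group $B'$ contains a $\phi$-stable quasi-Cartan subgroup of $G_m$.
\end{defn}

\subsection{Cohomology}
Groups act on cohomology by direct image. If a finite group $A$ acts on $H$ on the right and $\theta$ is a representation of $A$, we put $H_\theta=H\otimes_{\Ql[A]}\theta$. Thus $R_{\bB'}(\theta)=H_c^*(\tX)_\theta$. We use the standard properties of $H^i_c$ in \cite{DM}, Chapter~10, such as additivity, the K\"unneth formula and the formula for finite quotients, as well as the following.
\begin{enumerate}
\item[(C1)] An equivariant surjective morphism whose fibres are affine spaces of the same dimension (for example, a bijective morphism) preserves $H_c^*$. A torsor under a connected unipotent group of dimension $t$ shifts the groups $H_c^i$ by $2t$.
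\item[(C2)] A connected algebraic group acts trivially on each $H^i_c$.
\item[(C3)] Let a finite abelian group act on $X$, preserving each fibre of a morphism $X\to X'$. A character which does not occur in the cohomology of any fibre does not occur in the cohomology of $X$.
\end{enumerate}
The last property follows from base change and the Leray spectral sequence. We will apply it to fibres of the following kind.

\begin{lem}\label{lem:additive}
Let $\Psi$ be a character of $\cO_{F,s}$ which is non-trivial on $\varpi^{s-1}\cO_{F,s}$. Let $\Lambda$ be a free $\cO_s$-module of finite rank, $\phi'$ a $\phi$-semilinear bijection of $\Lambda$, and $\fa$ a submodule. Put
\[
A=\{X\in\Lambda\mid\phi'(X)-X\in\fa\}.
\]
The cohomology of $A$ is the regular representation of $A/A^0$, in a single even degree. The characters of $A/A^0$ are the maps $\Psi\circ\xi$, where $\xi:\Lambda\to\cO_s$ is linear, $\xi\circ\phi'=\phi\circ\xi$, and $\xi(\fa)=0$.
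\end{lem}

\begin{proof}
The first assertion holds because $A^0$ is an affine space. By Lang's theorem, $\Lambda$ has a basis fixed by $\phi'$, and $\phi'-1$ maps $A$ onto the connected group $\fa$. Hence $A=\Lambda^{\phi'}+A^0$. A form $\xi$ as in the statement maps $A$ into the finite group $\cO_{F,s}$, so $\Psi\circ\xi$ is a character of $A/A^0$.

Conversely, a character $\chi$ of $A/A^0$ agrees on $\Lambda^{\phi'}$ with $\Psi\circ\xi$, for a unique form $\xi$ with $\xi\circ\phi'=\phi\circ\xi$. It suffices to show that $\xi(\fa)=0$. Choose $f\geq1$ such that $\phi'^f$ fixes a set of generators of $\fa$. The map $N=1+\phi'+\dots+\phi'^{f-1}$ sends $\fa$ into $A$, hence into $A^0$. If $X$ is one of the generators and $c\in\cO_s^{\phi^f}$, then
\[
1=\chi(N(cX))=\Psi\bigl(\Tr(c\,\xi(X))\bigr),
\]
where $\Tr$ is the trace from $\cO_s^{\phi^f}$ to $\cO_{F,s}$. As $c$ is arbitrary, $\xi(X)=0$.
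\end{proof}

\section{Finite extended Deligne--Lusztig varieties}\label{sec:finite}

\subsection{The cascade}
Let $\bB=\bT\bU$ be a Borel subgroup of $\bG$, with $\bB$ and the maximal torus $\bT$ defined over $\cO_F$. Let $\bU^-$ be opposite to $\bU$, and let $\Phi$ be the root system over $\cO$. The \emph{cascade} $\cK$ consists of the highest roots of the irreducible components of $\Phi$, together with the cascade of the subsystem orthogonal to all of them. It is $\phi$-stable, and its elements are strongly orthogonal. For $\GL_n$ and $\SL_n$ it corresponds to the matrix positions $(i,n+1-i)$ with $i\leq n/2$.

Choose generators $E_\alpha$ of the root spaces over $\cO$ such that $H_\alpha=[E_\alpha,E_{-\alpha}]$ is the differential of the coroot $\alpha^\vee$. Let $u_\alpha$ be the corresponding root homomorphisms. We may assume that $\phi(E_{\pm\gamma})=E_{\pm\phi(\gamma)}$ for $\gamma\in\cK$: in each $\phi$-orbit, of length $f$ say, choose one generator fixed by $\phi^f$ and take its translates. The associated homomorphisms $\iota_\gamma:\SL_2\to\bG$, for $\gamma\in\cK$, have commuting images and are permuted by $\phi$. Put
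\[
\eta=\sum_{\gamma\in\cK}E_{-\gamma}\in\fg.
\]
The next lemma adapts Kostant's description of the generic coadjoint orbits of a maximal unipotent subgroup \cite{Kostant}. We give a proof because we need it in small characteristic.

\begin{lem}\label{lem:cascade}
Let $u\in U_1$ and $X\in\fu$.
\begin{enumerate}
\item[(a)] We have $\Ad(u)\eta-\eta\in\fb$ if and only if $u\in\prod_{\gamma\in\cK}u_\gamma(k)$. Similarly, $[X,\eta]\in\fb$ if and only if $X\in\sum_{\gamma\in\cK}kE_\gamma$.
\item[(b)] Assume that $p$ is odd, or that $\bG$ is $\GL_n$ or $\SL_n$. If $\Ad(u)\eta-\eta\in\fu$, then $u=1$. If $[X,\eta]\in\fu$, then $X=0$.
\item[(c)] $\fg=\fb+[\fu,\eta]+\sum_{\gamma\in\cK}kE_{-\gamma}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (c) by induction on $|\Phi|$. Let $\gamma$ be the highest root of a component, and grade $\fg$ by $\gamma^\vee$. The degrees lie between $-2$ and $2$, only $\pm\gamma$ have degree $\pm2$, and roots of positive degree are positive. The roots of degree zero are strongly orthogonal to $\gamma$. They form the root system of a Levi subgroup, whose cascade is $\cK\setminus\{\gamma\}$. Put $\eta_0=\eta-E_{-\gamma}$. If $\alpha$ has degree $1$, then $\alpha+\gamma$ is not a root, so $[E_\alpha,E_{-\gamma}]$ is a unit multiple of $E_{\alpha-\gamma}$. These vectors form a basis of the part of degree $-1$.

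Write $u=\bigl(\prod_{\deg\alpha=1}u_\alpha(c_\alpha)\bigr)u_\gamma(c)u_0$, with $u_0$ in the Levi subgroup. The component of degree $-1$ of $\Ad(u)\eta-\eta$ is $\sum c_\alpha[E_\alpha,E_{-\gamma}]$. If $\Ad(u)\eta-\eta\in\fb$, all the $c_\alpha$ must therefore vanish. In that case
\[
\Ad(u)\eta-\eta=cH_\gamma-c^2E_\gamma+(\Ad(u_0)\eta_0-\eta_0),
\]
and the induction hypothesis applies. The same argument works for $X$, and (a) follows. For (c), the right-hand side contains the part of degree $-1$, since $[E_\alpha,\eta]\equiv[E_\alpha,E_{-\gamma}]$ modulo $\fb$ when $\deg\alpha=1$. It contains the part of degree $0$ by induction, and it clearly contains the other parts.

By (a), in (b) we may take $u=\prod u_\gamma(c_\gamma)$ or $X=\sum c_\gamma E_\gamma$. The element in question is then congruent to $\sum c_\gamma H_\gamma$ modulo $\fu$. The $H_\gamma$ are linearly independent. For odd $p$ this follows from $d\gamma(H_{\gamma'})=2\delta_{\gamma\gamma'}$, and for $\GL_n$ and $\SL_n$ they are diagonal matrices with disjoint supports.
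\end{proof}

\subsection{The associated variety}
We consider two situations. In the main one, $L_0/F$ is tame of even degree $e=2a$, so that $p$ is odd, and we put $\tau=\pi^a$. In the other, used only in Section~\ref{sec:linear}, we have $p=2$ and $L_0=F(\pi)$ with $\pi^2=\varpi\pi+\varpi$, and we put $\tau=\pi$. In both cases let
\[
\lambda=\prod_{\gamma\in\cK}u_{-\gamma}(\tau)\in\bG(\cO_L).
\]
Then $\phi(\lambda)=\lambda$. We call $\lambda\bB\lambda^{-1}$ the \emph{cascade Borel subgroup} of $\bG$. For $\GL_2$ and $\SL_2$ it is the one in \eqref{eq:St}.

By a \emph{twisted Levi subgroup} we mean a subgroup $\bM$ over $\cO_F$ which becomes a Levi factor of a parabolic subgroup over $\cO$. It is reductive, so it has cascade Borel subgroups of its own.

\begin{lem}\label{lem:admissible}
Let $\bB'$ be a Borel subgroup of $\bG\times\cO_L$. If $m\geq2$ and $\bB'$ contains a cascade Borel subgroup of a twisted Levi subgroup $\bM$, then $\bB'$ is admissible. The same holds, for any $L$ and $m\geq1$, if $\bB'$ contains a maximal torus of $\bG$ over $\cO_F$.
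\end{lem}

\begin{proof}
Let $\bT$ and $\cK$ refer to $\bM$. Let $\Pi$ be the $2\times2$ matrix over $\cO_F$ for which $(1,\tau)^t$ is an eigenvector with eigenvalue $\tau$. Its centraliser in $\SL_2$ over $F$ is a torus. The images of this torus under the $\iota_\gamma$, together with the largest subtorus of $\bT$ killed by $\cK$, generate a maximal torus in the generic fibre of $\bB'$. This torus is defined over $\Fur$ and is $\phi$-stable, so it is defined over $F$.

Now let $\bG$ be $\GL_n$ or $\SL_n$, and diagonalise $\bT$ over $\cO$. The roots in $\cK$ involve disjoint pairs of coordinates. They therefore split $\cO^n$ into blocks of ranks $n_i\in\{1,2\}$, which are permuted by $\phi$. Put $z=(1+\Pi)(1-\Pi)^{-1}$ if $p$ is odd, and $z=1+\Pi$ if $p=2$. Then $\det z=1$ and $\cO_F[z]=\cO_F[\Pi]$. Choose distinct roots of unity $c_i\in\cO$, of order prime to $p$, with $\prod c_i^{n_i}=1$. This is possible because no equation $c_i=c_j$ holds identically on the identity component of the group $\prod c_i^{n_i}=1$ over $k$.

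Let $x$ act on the $i$th block as $c_i$ if $n_i=1$, and as $c_i\iota_\gamma(z)$ if the block belongs to $\gamma$. Then $x\in\SL_n(\cO)$ is regular. The algebra $\cO[x]$ is the product over the blocks of $\cO$ or $\cO[\Pi]$. It is thus $\phi$-stable, and its elements in $\bG(\cO)$ lie in $\bB'$. The eigenvalues of $x$ are distinct modulo $\pi^{e+1}$, and $r\geq e+1$. This proves the first assertion. The second follows by the same argument with $\cK$ empty, the eigenvalues now being distinct modulo $\pi$.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that $\bB'$ is $\phi$-stable, and put $C=U'\cap\sigma(B')$. Then $y\mapsto yU'$ embeds $Y/C$ in $(G_{L,r}/U')^\phi$. Moreover, $S^0=C^0$ and $\tX$ is finite.
\end{lem}

\begin{proof}
For $y\in Y$ and $u\in U'$, the definition shows that $yu\in Y$ if and only if $u\in\sigma(B')$. This gives the embedding. The target is finite and $C\subseteq S\subseteq Y$, whence the rest.
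\end{proof}

\begin{thm}\label{thm:finite}
Let $L_0/F$ be tame of degree $e=2a$, let $r>a$, and let $\bB'$ be the cascade Borel subgroup. Then $\tX=\tX^{\Sigma}_{L,r}(\bB')$ is a non-empty finite set.
\begin{enumerate}
\item[(a)] If $r_0>a$, then $G_{F,m}$ acts freely on $\tX$.
\item[(b)] If $r_0\leq a$, then $T^{m-1}_{F,m}\subseteq S$. Each $G_{F,m}$-orbit in $\tX$ is stable under the right action of $T^{m-1}_{F,m}$, and is isomorphic to $G_{F,m}/U^{m-1}_{F,m}$ compatibly with both actions.
\item[(c)] If $e=2$ and $\bG$ is $\GL_n$ or $\SL_n$, the number of orbits is $q^{[r/2]\dim\ft-[n/2]}$.
\end{enumerate}
\end{thm}

\begin{proof}
Finiteness is Lemma~\ref{lem:finite}. We omit the subscript $L,r$, and put
\[
\delta=\lambda^{-1}\sigma(\lambda)=\prod_{\gamma\in\cK} u_{-\gamma}(-2\tau).
\]
Both $\lambda$ and $\delta$ lie in $G^a$, which centralises $G^{r-a}$. We claim that
\begin{equation}\label{eq:intersection}
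U'\cap\sigma(U')=U^{r-a}.
\end{equation}
This is equivalent to $U\cap\delta U\delta^{-1}=U^{r-a}$, where the inclusion $\supseteq$ is clear. Suppose that $u\in U\cap\delta U\delta^{-1}$ lies in $U^j\setminus U^{j+1}$, with $0\leq j<r-a$. Then $\delta^{-1}u\delta u^{-1}\in U^{j+a}$. Its leading term is $-2(\Ad(\bar u)\eta-\eta)$ if $j=0$, where $\bar u$ is the image of $u$ in $U_1$. If $j\geq1$ it is $-2[X,\eta]$, where $X$ is the leading term of $u$. Either case contradicts Lemma~\ref{lem:cascade}(b), and \eqref{eq:intersection} follows.

Next, every $G_{F,m}$-orbit in $Y$ meets $G^aB$. Indeed, let $y\in Y$. By Lang's theorem its image in $G_1$ lies in $G_{F,1}U_1$. After translating by $G_{F,m}$ we may thus write $y=vb$ with $v\in(U^-)^1$ and $b\in B$. Modulo $\pi^a$ we have $\sigma(B')=B$, so $\sigma(v)\in vB$, and hence $\sigma(v)=v$ modulo $\pi^a$. Since $\cO_{L,a}^\sigma=k$, it follows that $v\in G^a$.

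Fix $y\in Y\cap G^aB$, and note that it normalises $U^{r-a}$. If $x\in G_{F,m}$ fixes $yS^0$, then $y^{-1}xy\in S^0\subseteq U'$. Applying $\sigma$ and using $y^{-1}\sigma(y)\in\sigma(B')$, we also get $y^{-1}xy\in\sigma(U')$. So $x\in U^{r-a}$ by \eqref{eq:intersection}. Conversely, the connected group $U^{r-a}$ lies in $S^0$. The stabiliser of $yS^0$ is therefore $G_{F,m}\cap U^{r-a}$. This group is trivial if $r_0>a$, and equals $U^{m-1}_{F,m}$ if $r_0\leq a$.

In the latter case let $t\in T^{m-1}_{F,m}\subseteq T^{r-a}$. It commutes with $\lambda$ and is fixed by $\Sigma$, so $t\in S$. Also $y^{-1}ty\in tU^{r-a}$, so $tyS^0=ytS^0$. This proves (a) and (b).

Assume the hypotheses of (c). The group $C$ of Lemma~\ref{lem:finite} is connected, because $C-1$ is an $\cO_{L,r}$-module of matrices. Put $\Omega=U\delta B$. By that lemma and Lang's theorem, $y\mapsto y\lambda U$ gives a bijection
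\begin{equation}\label{eq:count}
\tX\cong\{g\in G^\phi\mid g^{-1}\sigma(g)\in\Omega\}/U^\phi.
\end{equation}
We show that $\Omega G^2=\Omega$. Let $2\leq j<r$. For $z\in\pi\cO_L$ and $c\in\cO_L$, a computation in $\SL_2$ gives
\[
u_\gamma(c)u_{-\gamma}(z)\in u_{-\gamma}\bigl(z/(1+cz)\bigr)B.
\]
When $z=-2\pi$, the quotient $z/(1+cz)$ takes every value congruent to $z$ modulo $\pi^2$. Since the images of the $\iota_\gamma$ commute, $\delta h\in\Omega$ for all $h\in\prod_{\gamma\in\cK}u_{-\gamma}(\pi^j\cO_L)$. Conjugate $\delta h$ by an element of $U^{j-1}$ with leading term $X$, and multiply on the right by an element of $B^j$. The result is an element $\delta h'\in\Omega$ with $h'\in G^j$, whose leading term differs from that of $h$ by $-2[X,\eta]$ plus an arbitrary element of $\fb$. By Lemma~\ref{lem:cascade}(c), $\delta G^j\subseteq\Omega G^{j+1}$. Hence $\Omega G^j=\Omega G^{j+1}$, as required.

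The condition in \eqref{eq:count} can thus be tested modulo $\pi^2$. There $g=g_0(1+\pi X)$ with $g_0\in G_{F,1}$ and $X\in\fg^\phi$, and the condition reads $X\in\Ad(U_1)\eta+\fb$. Put $\nu=\dim\fu$ and $\kappa=|\cK|=[n/2]$. By Lemma~\ref{lem:cascade}(a), the $U_1$-orbit of $\eta$ contains $q^{\nu-\kappa}$ of the $q^\nu$ rational points of $\fg/\fb$. So $|\tX|=q^{-\kappa-r\nu}|G^\phi|$. Finally, $|G^\phi|=q^{(r-m)(2\nu+\dim\ft)}|G_{F,m}|$, and each orbit has $q^{-(2m-r)\nu}|G_{F,m}|$ elements. Since $r-m=[r/2]$, this gives (c).
\end{proof}

\begin{rem*}
Take $n=e=2$ and $r=3$. For $\SL_2$ there is one orbit. For $\GL_2$ there are $q$ orbits, and $\det(y^{-1}\sigma(y))$ is constant on each. The group $(Z^1_{L,3})^\phi/Z^1_{F,2}$, of order $q$, therefore permutes them simply transitively. We thus recover \eqref{eq:St}.
\end{rem*}

\section{Lusztig induction of generic characters}\label{sec:induction}

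Let $\bM$ be a twisted Levi subgroup, and let $\bM\bV$ and $\bM\bV^-$ be opposite parabolic subgroups over $\cO$ with Levi factor $\bM$. Put
\[
\mathbf{W}=\bV\cap\phi^{-1}(\bV),\qquad\fn=\fv\oplus\fv^-,\qquad d=\dim\fv,\qquad d'=\dim\fw.
\]
The variety
\[
\cZ=\{g\in G_m\mid g^{-1}\phi(g)\in V_m\}
\]
has a left action of $G_{F,m}$ and a right action of $M_{F,m}W_m$. Its cohomology defines Lusztig induction at level $m$ (see \cite{Chan}).

In the rest of this section $m\geq2$, and we omit the subscript $m$. Put $s=[m/2]$ and $K=G^{m-s}\cong\fg_s$, and identify $G^{m-1}$ with $\fg$ and $M^{m-1}$ with $\fm$. Fix $\Psi$ as in Lemma~\ref{lem:additive}. The characters of $K^\phi$ are the $\Psi_\xi=\Psi\circ\xi$ with $\xi\in(\fg_s^*)^\phi$. The restriction of $\Psi_\xi$ to $\fg^\phi$ depends only on the reduction $\beta\in(\fg^*)^\phi$ of $\xi$, and is denoted by $\psi_\beta$. We extend linear forms on $\fm_j$ to $\fg_j$ by zero on $\fn_j$, and write $g\cdot\xi$ for the coadjoint action.

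Call $\beta\in(\fm^*)^\phi$ \emph{generic} if the alternating form $\omega(X,X')=\beta([X,X'])$ is non-degenerate on $\fn$. In that case $\fv$ and $\fv^-$ are Lagrangian.

\begin{prop}\label{prop:generic}
Let $\beta$ be generic. Taking isotypic parts for the right action of $\fm^\phi$, we have
\[
H_c^*(\cZ)_{\psi_\beta}=(-1)^{m(d+d')}q^{-d(m-2)}\Ind_{\fg^\phi}^{G^\phi}\psi_\beta.
\]
\end{prop}

When $\bM$ is a torus, finer results are given in \cite{CS1,CS2}, and generic Lusztig induction is studied in \cite{Chan,Nie,Yu}. For our purposes it is essential that $\beta$ need not be $M$-invariant, so that it may have a nilpotent part. The Heisenberg computation in Step~3 below uses the inner product method of \cite{DL,Lu04}; similar concentration statements appear in \cite{Nie,IN}.

\begin{lem}\label{lem:forms}
Let $\xi_0\in\fm_s^*$ have generic reduction. Then $V_s$ acts simply transitively on the set of $\xi\in\fg_s^*$ with $\xi|_{\fm_s}=\xi_0$ and $\xi(\fv_s)=0$. The subgroup $W_s$ acts simply transitively on the subset where also $\xi(\phi^{-1}(\fv_s))=0$.
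\end{lem}

\begin{proof}
Grade $\fg_s$ by a central cocharacter of $\bM$ for which $\fv_s$ is the part of positive degree. By Nakayama's lemma, $\xi_0([\cdot,\cdot])$ pairs the parts of degree $j$ and $-j$ perfectly, for $j>0$. Suppose that $v$ is a product of root elements of degrees $\geq j$, with component $X$ in degree $j$. For $\xi$ in our set, $v\cdot\xi-\xi$ vanishes in degrees $>-j$, and equals $-\xi_0([X,\cdot])$ in degree $-j$. The first assertion follows by induction on $j$.

The subset is $W_s$-stable, and a form in it is determined by its restriction to $\fw_s^-=\fv_s^-\cap\phi^{-1}(\fv_s^-)$. The pairing matches opposite weight spaces of the maximal central torus of $\bM$, so it is perfect on $\fw_s\times\fw_s^-$. The same induction therefore proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $\Xi$ be the set of lifts of $\beta$ to $(\fm_s^*)^\phi$, and put
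\[
\cZ_0=\{g\in G\mid g^{-1}\phi(g)\in V^s\}.
\]

\emph{Step 1: restriction to $\cZ_0W$.} The set $\cZ_0W$ consists of the $g\in\cZ$ such that $g^{-1}\phi(g)\equiv w^{-1}\phi(w)$ modulo $\varpi^s$ for some $w\in W$. It is closed, since orbits of unipotent groups on affine varieties are closed. It is also a union of fibres of $\cZ\to G/K$.

Let $g\in\cZ$ and $v=g^{-1}\phi(g)$. The fibre through $g$ is $gA_v$, where
\[
A_v=\{X\in\fg_s\mid\Ad(v)\phi(X)-X\in\fv_s\},
\]
and $\fm^\phi$ acts on it by translations. Suppose that $\psi_\beta$ occurs in its cohomology. By Lemma~\ref{lem:additive} there is a form $\xi$ with $\xi(\fv_s)=0$ and $\phi(\xi)=v^{-1}\cdot\xi$, such that $\Psi\circ\xi$ restricts to $\psi_\beta$ on $\fm^\phi$. Then $\phi(\xi)$ also vanishes on $\fv_s$, and agrees with $\xi$ on $\fm_s$. Thus $\xi_0=\xi|_{\fm_s}$ lies in $\Xi$, and Lemma~\ref{lem:forms} gives $\xi=w^{-1}\cdot\xi_0$ with $w\in W_s$. Now $\phi(w)^{-1}\cdot\xi_0=v^{-1}w^{-1}\cdot\xi_0$. Since $V_s$ acts freely, $v\equiv w^{-1}\phi(w)$ modulo $\varpi^s$, that is, $g\in\cZ_0W$. By (C3),
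\[
H_c^*(\cZ)_{\psi_\beta}=H_c^*(\cZ_0W)_{\psi_\beta}.
\]

\emph{Step 2: restriction to $\cZ_0$.} For $g\in\cZ_0$ and $w\in W$, we have $gw\in\cZ_0$ if and only if $w$ is $\phi$-fixed modulo $\varpi^s$. By Lang's theorem for the connected group $\bigcap_j\phi^j(V^s)$, this means that $w\in W^\phi W^s$. So $\cZ_0/W^\phi W^s\to\cZ_0W/W$ is bijective, and (C1) gives
\[
H_c^*(\cZ_0W)=H_c^*(\cZ_0)^{W^\phi}.
\]
By (C2), the group $W^\phi$ acts on $H^i_c(\cZ_0)$ through its quotient $W_s^\phi$.

The group $K^\phi$ also acts on $\cZ_0$ on the right, and the fibres of $\cZ_0\to G/K$ are cosets of $A_1$. By Lemma~\ref{lem:additive} and (C3), only characters $\Psi_\xi$ with $\xi(\fv_s)=0$ occur in $H_c^i(\cZ_0)$. The argument of Step~1, with $v=1$, shows that those which restrict to $\psi_\beta$ on $\fm^\phi$ have $\xi=w\cdot\xi_0$ for unique $w\in W_s^\phi$ and $\xi_0\in\Xi$. Hence $W_s^\phi$ permutes the corresponding eigenspaces freely, and
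\begin{equation}\label{eq:step2}
H_c^*(\cZ)_{\psi_\beta}=\sum_{\xi\in\Xi}H_c^*(\cZ_0)_{\Psi_\xi}.
\end{equation}

\emph{Step 3: the middle layer.} We claim that for $\xi\in\Xi$,
\begin{equation}\label{eq:step3}
H_c^*(\cZ_0)_{\Psi_\xi}=
\begin{cases}
\Ind_{K^\phi}^{G^\phi}\Psi_\xi&\text{if $m$ is even},\\
(-1)^{d+d'}q^{-d}\Ind_{K^\phi}^{G^\phi}\Psi_\xi&\text{if $m$ is odd}.
\end{cases}
\end{equation}
The group $J=KV^s(V^-)^s$ is connected and $\phi$-stable, and $K$ is central in it. By Lang's theorem $\cZ_0=G^\phi\times^{J^\phi}(\cZ_0\cap J)$, so the left-hand side is induced from $H_c^*(\cZ_0\cap J)_{\Psi_\xi}$. If $m$ is even or $d=0$, then $J=K$ and $\cZ_0\cap J=A_1$, and the claim follows from Lemma~\ref{lem:additive}.

Suppose that $m=2s+1$ and $d>0$. Then $\beta\neq0$, so $\xi:K\to\cO_s$ is surjective. Its kernel $D$ is connected and $\phi$-stable, and contains $\fv_s$. The quotient $\bar J=J/D$ is a central extension
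\[
0\longrightarrow\cO_s\longrightarrow\bar J\longrightarrow\fn\longrightarrow0
\]
with commutator $\varpi^{s-1}\omega$. The images $\bar V$ and $\bar W$ of $V^s$ and $W^s$ project isomorphically onto $\fv$ and $\fw$. Put $\bar\cZ=\{y\in\bar J\mid y^{-1}\phi(y)\in\bar V\}$. The map $(\cZ_0\cap J)/D^\phi\to\bar\cZ$ is surjective with fibres isomorphic to $\fv_s$. Hence $H_c^*(\cZ_0\cap J)_{\Psi_\xi}=H^*_c(\bar\cZ)_\Psi$.

As $\omega$ is non-degenerate, $\bar J^\phi$ has a unique irreducible representation $\rho_\Psi$ on which $\cO_{F,s}$ acts by $\Psi$, and inducing $\Psi$ to $\bar J^\phi$ gives $q^d\rho_\Psi$. Let $n_i$ and $n_i'$ be the multiplicities in $H^i_c(\bar\cZ)$ of $\rho_\Psi$ and its dual. The map $(g,g')\mapsto(g^{-1}\phi(g),g^{-1}g')$ identifies $\bar J^\phi\backslash(\bar\cZ\times\bar\cZ)$ with
\[
Q=\{(x,y)\in\bar V\times\bar J\mid y^{-1}x\phi(y)\in\bar V\}.
\]
Let $\cO_{F,s}$ act on $Q$ by translating $y$. The K\"unneth formula gives $\dim H_c^t(Q)_\Psi=\sum_{i+j=t}n_in_j'$.

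Map $Q$ to $\fn$ by taking the image $X$ of $y$. The fibre over $X$ is empty unless $\phi(X)-X\in\fv$. In that case, after a suitable choice of lift of $X$, it is
\[
\{(x,z)\in\fv\times\cO_s\mid\phi(z)-z=\varpi^{s-1}\omega(X,x)\}.
\]
If $X\notin\fv$, then $\omega(X,\cdot)$ is non-zero on $\fv$. The fibre is then the product of an affine space and $\{z\mid\phi(z)-z\in\varpi^{s-1}\cO_s\}$. The connected group $\varpi^{s-1}\cO_s$ acts on the second factor, so $\Psi$ does not occur, by (C2). If $X\in\fv$, the fibre is non-empty exactly when $X\in\fw$, and the part of $Q$ over $\fw$ is $\bar V\times\bar W\times\cO_{F,s}$. By (C3), $H_c^t(Q)_\Psi$ has dimension one for $t=2(d+d')$, and is zero otherwise.

Consequently there are $i,j$ with $i+j=2(d+d')$ and $n_i=n_j'=1$, and all the other multiplicities vanish. The variety $\bar\cZ/\bar W$ is closed in the affine variety $\bar J/\bar W$, and is smooth of pure dimension $d-d'$. Its compactly supported cohomology thus vanishes below degree $d-d'$. By (C1) we get $i,j\geq d+d'$, so $i=d+d'$. Therefore $H_c^*(\bar\cZ)_\Psi=(-1)^{d+d'}\rho_\Psi$, which proves \eqref{eq:step3}.

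\emph{Step 4: summation.} For $1\leq j\leq s$, let $\Xi_j$ be the set of lifts of $\beta$ to $(\fg_s^*)^\phi$ which vanish on $\fn_s$ modulo $\varpi^j$. Thus $\Xi_1$ consists of all the lifts, and $\Xi_s=\Xi$. For $j<s$ consider the map $\Xi_j\to(\fn^*)^\phi$ sending $\xi$ to the reduction of $\varpi^{-j}\xi|_{\fn_s}$. An element of $(G^j)^\phi$ with leading term $X$ preserves $\Xi_j$ and translates the image by $-\beta([X,\cdot])$. Since $\beta$ is generic, the $q^{2d}$ fibres are all conjugate to the fibre $\Xi_{j+1}$ over zero. Hence
\[
\Ind_{\fg^\phi}^{G^\phi}\psi_\beta=\sum_{\xi\in\Xi_1}\Ind_{K^\phi}^{G^\phi}\Psi_\xi=q^{2d(s-1)}\sum_{\xi\in\Xi}\Ind_{K^\phi}^{G^\phi}\Psi_\xi.
\]
Together with \eqref{eq:step2} and \eqref{eq:step3}, this proves the proposition.
\end{proof}

\begin{rem*}
Let $m$ be even. After summing over all generic $\beta$, Steps 1 and 2 are equivariant for the right action of $M^\phi$, and so is the surjection from $G^\phi$ onto the set of components of $\cZ_0$. The generic parts of $H_c^*(\cZ)$ and $\Ql[G^\phi/\fn_s^\phi]$ are therefore equal as bimodules. Thus, if the restriction of $\rho\in\Irr(M^\phi)$ to $\fm^\phi$ consists of generic characters, then
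\[
H_c^*(\cZ)_\rho=\Ind_{M^\phi K^\phi}^{G^\phi}\tilde\rho,
\]
where $\tilde\rho$ extends $\rho$ trivially across $\fn_s^\phi$. For $\GL_n$ this is the equality of Lusztig induction and Jordan induction at even levels conjectured by Chen \cite{ChenJordan}. We do not use it below.
\end{rem*}

\section{Exhaustion for extensions of even degree}\label{sec:exhaustion}

In this section $L_0/F$ is tame. Let $\bM$, $\bV$, $\mathbf{W}$ and $\cZ$ be as at the start of Section~\ref{sec:induction}, with $m\geq1$. Let $\bB'_M$ be a $\phi$-stable Borel subgroup of $\bM\times\cO_L$, and denote the objects attached to it by $U'_M$, $Y_M$, $S_M$ and $\tX_M$. The set $\tX_M$ is finite by Lemma~\ref{lem:finite}. Put $\bV'=\phi^{-1}(\bV)$. Then $\bB'=\bB'_M\bV'$ is a Borel subgroup of $\bG\times\cO_L$.

\begin{lem}\label{lem:transitivity}
For this $\bB'$ we have $S/S^0=S_M/S_M^0$, and
\[
H_c^*(\tX^{\Sigma}_{L,r}(\bB'))=H_c^*(\cZ)\otimes_{\Ql[M_{F,m}]}\Ql[\tX_M]
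\]
as virtual bimodules for $G_{F,m}$ and $S/S^0$.
\end{lem}

\begin{proof}
We omit the subscript $L,r$ and put $P=MV'$. The groups $M$, $V$, $V'$ and $W$ are $\sigma$-stable, and $\phi(U')=U'_MV$.

Let $g\in\cZ$, $h\in M$ and $u\in V'$, and put $y=ghu$. Then $y^{-1}\sigma(y)\in h^{-1}\sigma(h)V'$ and $y^{-1}\phi(y)\in u^{-1}h^{-1}\phi(h)V$. Since $V'\cap MV=W$, we obtain
\begin{equation}\label{eq:ghu}
ghu\in Y\iff h\in Y_M\text{ and }u\in W.
\end{equation}
Taking $g=1$ gives $S=S_MW$, so $S^0=S_M^0W$. Multiplication now defines an equivariant morphism
\[
(\cZ/W_m)\times^{M_{F,m}}\tX_M\longrightarrow\tX,
\]
and by (C1) it suffices to show that it is bijective.

Let $y\in Y$. Write $y=gvy'$, where $g\in G_m$, $y'\in P$, and $v$ lies in the first congruence subgroup of the unipotent radical opposite to $V'$. The relation $\sigma(y)\in yP$ forces $\sigma(v)=v$. So $v\in G_m$, and we may assume that $v=1$. Then
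\[
g^{-1}\phi(g)\in P\phi(P)=(V'\cap V^-)MV.
\]
The factorisation on the right is unique and compatible with $\sigma$. Hence $g^{-1}\phi(g)=u\mu u_1$ with $u\in V'_m$, $\mu\in M_m$ and $u_1\in V_m$. By Lang's theorem there is $h\in M_m$ with $h^{-1}\mu\phi(h)=1$, and then $guh\in\cZ$. Thus $y\in\cZ P$, and surjectivity follows from \eqref{eq:ghu}.

Suppose that $ghS^0=g'h'S^0$, with $g,g'\in\cZ$ and $h,h'\in Y_M$. Then $g^{-1}g'\in(MW)^\sigma$, so $g'=g\mu w$ with $\mu\in M_m$ and $w\in W_m$. As $g$ and $g\mu$ both lie in $\cZ$, we have $\mu\in M_{F,m}$. Comparing components in $M$ gives $hS_M^0=\mu h'S_M^0$. This proves injectivity.
\end{proof}

The next lemma is the Jordan decomposition in $\fg^*$, in the form that we need. We use the following standard facts (see \cite{Letellier}, Chapter~2). In good characteristic, the connected centraliser of a semisimple element of $\fg$ is a Levi subgroup, whose Lie algebra is the centraliser in $\fg$. The Lie algebra has a rational non-degenerate invariant form if the group is general linear, unitary, or simple of type other than $A$ in good characteristic. Finally, a rational nilpotent element lies in the nilradical of a rational parabolic subgroup \cite{Kempf}, and hence in that of a rational Borel subgroup.

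\begin{lem}\label{lem:Jordan}
Let $p$ be odd and good for $\bG$, and let $\beta\in(\fg^*)^\phi$. There is a twisted Levi subgroup $\bM$, with a Borel subgroup $\bB_M=\bT\bU_M$ over $\cO_F$, such that $\beta$ vanishes on $\fn\oplus\fu_M$, and $\beta(H_\alpha)\neq0$ for every root $\alpha$ of $\bT$ in $\fn$.
\end{lem}

\begin{proof}
It is enough to work over $\Fq$, since maximal tori lift and the other subgroups are determined by their roots. Suppose first that $\fg$ has a rational non-degenerate invariant form. Write $\beta=\langle X,\cdot\rangle$, with Jordan decomposition $X=X_s+X_n$. Let $M_1$ be the connected centraliser of $X_s$. Choose a rational Borel subgroup of $M_1$ with $X_n\in\fu_M$, and a rational maximal torus in it. Then $X_s\in\ft$, so $X\in\fb_M$ is orthogonal to $\fn\oplus\fu_M$. For a root $\alpha$ in $\fn$,
\[
\beta(H_\alpha)=\langle X_s,[E_\alpha,E_{-\alpha}]\rangle=d\alpha(X_s)\langle E_\alpha,E_{-\alpha}\rangle\neq0.
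\]

In general, let $G_{\mathrm{sc}}$ be the simply connected cover of the derived group of $G_1$. Form $\tilde G$ by replacing its special linear and special unitary factors by general linear and unitary ones. Then $\operatorname{Lie}\tilde G$ has a form as above. The maps $G_1\leftarrow G_{\mathrm{sc}}\rightarrow\tilde G$ match up rational maximal tori, roots and root vectors. Our assertions depend only on the pull-back of $\beta$ to $\operatorname{Lie}G_{\mathrm{sc}}$. We extend this to a rational linear form on $\operatorname{Lie}\tilde G$ and apply the first case.
\end{proof}

\begin{thm}\label{thm:exhaustion}
Let $\bG$ be a reductive group scheme over $\cO_F$, with $p$ odd. Let $L/\Fur$ be tame of even degree $e$, and let $r=e(m-1)+r_0$ with $1\leq r_0\leq e$. If $m\geq2$ and $r_0\leq e/2$, assume that $p$ is good for $\bG$. Then for every $\rho\in\Irr(G_{F,m})$ there exist an admissible $\bB'$ and $\theta\in\Irr(S/S^0)$ such that $\langle\rho,R_{\bB'}(\theta)\rangle\neq0$.
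\end{thm}

\begin{proof}
All the Borel subgroups used below are admissible by Lemma~\ref{lem:admissible}.

If $m=1$, let $\bM=\bT$ run through the maximal tori of $\bG$. Then $\tX_M=S_M=T_{L,r}^\phi$, and Lemma~\ref{lem:transitivity} gives $R_{\bB'}(\theta)=R_{T_1}(\theta|_{T_{F,1}})$. The result follows from \cite{DL}, Corollary~7.7. If $m\geq2$ and $r_0>e/2$, it follows from Theorem~\ref{thm:finite}(a).

Let $m\geq2$ and $r_0\leq e/2$. Choose $\beta$ such that $\rho|_{\fg^\phi}$ contains $\psi_\beta$, and choose $\bM$ and $\bB_M$ as in Lemma~\ref{lem:Jordan}. Let $\bB'_M$ be the corresponding cascade Borel subgroup of $\bM$. Choose any $\bV$, and put $\bB'=\bB'_M\bV'$. Let $\chi$ be the restriction of $\psi_\beta$ to $\ft^\phi=T^{m-1}_{F,m}$. By Theorem~\ref{thm:finite}(b), applied to $\bM$, there is an integer $c\geq1$ such that
\[
\Ql[\tX_M]_\chi=c\Ind_{\fb_M^\phi}^{M_{F,m}}\psi_\beta=c\sum_{\beta'}\Ind_{\fm^\phi}^{M_{F,m}}\psi_{\beta'}.
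\]
Here $\beta'$ runs through the elements of $(\fm^*)^\phi$ which agree with $\beta$ on $\fb_M$.

Each such $\beta'$ is generic. Indeed, consider the matrix $\beta'([E_\alpha,E_{-\alpha'}])$, indexed by the roots $\alpha,\alpha'$ in $\fv$. Its diagonal entries are $\beta(H_\alpha)\neq0$. Any other entry vanishes unless $\alpha'-\alpha$ is a positive root of $\bM$, so the matrix is triangular for a suitable ordering. Lemma~\ref{lem:transitivity} and Proposition~\ref{prop:generic} now give
\[
H_c^*(\tX)_\chi=(-1)^{m(d+d')}c\,q^{-d(m-2)}\sum_{\beta'}\Ind_{\fg^\phi}^{G_{F,m}}\psi_{\beta'}.
\]
All the terms have the same sign, and $\rho$ is contained in the term $\beta'=\beta$. So $\langle\rho,H_c^*(\tX)_\chi\rangle\neq0$. Since $H_c^*(\tX)_\chi$ is a sum of virtual representations $R_{\bB'}(\theta)$, the theorem follows.
\end{proof}

\section{General and special linear groups}\label{sec:linear}

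From now on $\bG$ is $\GL_n$ or $\SL_n$. It remains to deal with $p=2$, where tame extensions have odd degree. We begin with the wild quadratic extension of Section~\ref{sec:finite}. For this extension $G^{\Sigma}_{L,r}$ may be larger than $G_{F,m}$, and we restrict the action to the latter group.

\begin{prop}\label{prop:wild}
Let $p=2$, $\pi^2=\varpi\pi+\varpi$ and $r=2m$, and let $\bB'$ be the cascade Borel subgroup. Then $\tX^{\Sigma}_{L,r}(\bB')$ is finite and contains a free $G_{F,m}$-orbit.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite} the variety is finite, and the stabiliser of the trivial coset lies in $G_{F,m}\cap U'$. Suppose that this group contains $1+\varpi^jX$, where $0\leq j<m$ and $X$ is a matrix over $\cO_F$ with reduction $\bar X\neq0$. Then $\lambda^{-1}X\lambda$ is strictly upper triangular modulo $\varpi$. Over $\cO_L/\varpi=k\oplus k\pi$, this matrix equals $\bar X+\pi[\bar X,\eta]$. So $\bar X$ and $[\bar X,\eta]$ both lie in $\fu$, contrary to Lemma~\ref{lem:cascade}(b).
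\end{proof}

\begin{prop}\label{prop:odd}
Let $L_0/F$ be tame of degree $e\geq2$, with $e=n$ or $e=n-1$. Let $m\geq2$ and $r=em$. Then there is an admissible $\bB'$ such that some $H_c^i(\tX^{\Sigma}_{L,r}(\bB'))$ contains the regular representation of $G_{F,m}$.
\end{prop}

\begin{proof}
Let $v=(1,\pi,\dots,\pi^{e-1})^t$, and let $\Pi$ be the $e\times e$ matrix over $\cO_F$ with $\Pi v=\pi v$. By Hensel's lemma there is $c\in1+\varpi\cO_F$ such that $z=c(1+\Pi)$ has determinant one. If $n=e$, put $x=z$. If $n=e+1$, put $x=\operatorname{diag}(c_1z,c_1^{-e})$, where $c_1\in\cO^\times$ and $c_1^{e+1}\not\equiv1$ modulo $\varpi$. In the latter case, regard $v$ as a vector with last coordinate zero, and let $v'$ be the last basis vector.

The element $x\in\SL_n(\cO)$ is regular, $\cO[x]$ is $\phi$-stable, and the eigenvalues of $x$ lie in $\cO_L$ and are distinct modulo $\pi^2$. Choose an $x$-stable complete flag in $L^n$ beginning with $Lv$, followed by $Lv+Lv'$ if $n=e+1$. The stabiliser $\bB'$ of its intersection with $\cO_L^n$ is admissible.

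Let $H\subseteq G_{L,r}$ be the group of elements which fix $v$ and, if $n=e+1$, send $v'$ into $v'+\cO_{L,r}v$. It is closed and $\phi$-stable, and it contains $U'$, hence also $\phi(U')$. Therefore $y\mapsto yH$ maps $Y$ to the finite set $(G_{L,r}/H)^\phi$. This map is constant on connected components, so it factors through $\tX$.

We have $G_{F,m}\cap H=\{1\}$. Indeed, $1,\pi,\dots,\pi^{e-1}$ are linearly independent over $\cO_{F,m}$ in $\cO_{L,r}$. An element $g\in G_{F,m}$ fixing $v$ thus fixes the first $e$ basis vectors. If also $gv'-v'=tv$, then $t$ and $t\pi$ both lie in $\cO_{F,m}$, so $t=0$.

Let $X_0\neq\emptyset$ be the fibre of $\tX$ over the trivial coset. It follows that $\tX$ has an open and closed subvariety isomorphic to $G_{F,m}\times X_0$, and we may take $i=2\dim X_0$.
\end{proof}

\begin{prop}\label{prop:negative}
Let $n=2$ and $m\geq5$. Identify $K=G_m^{m-2}$ with $\fg_2$, let $\Psi$ be as in Lemma~\ref{lem:additive} with $s=2$, and put
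\[
\xi(X)=\Tr\left(X\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}\right).
\]
Suppose that $L_0/F$ is tame of odd degree, and that $B'$ contains a regular element of $G_m$. Then no irreducible representation of $G_{F,m}$ whose restriction to $K^\phi$ contains $\Psi\circ\xi$ occurs in the cohomology of $\tX^{\Sigma}_{L,r}(\bB')$.
\end{prop}

\begin{proof}
We first show that $B'$ is $\sigma$-stable modulo $\varpi^2$. For this purpose we may conjugate by $\GL_2(\cO_m)$, and assume that the regular element is $\left(\begin{smallmatrix}0&1\\-b_0&b_1\end{smallmatrix}\right)$. Then $B'$ is the stabiliser of the line through $(1,t)^t$, where $t\in\cO_{L,r}$ satisfies $t^2-b_1t+b_0=0$.

Suppose that $\sigma(t)-t$ is non-zero, of valuation $j$. As $e$ is odd, $\zeta^i-1$ and $\zeta^{2i}-1$ are units for $0<i<e$. Expanding $t$ in powers of $\pi$, we see that $\sigma^2(t)-t$ has valuation $j$, as does $\sigma^2(t)-\sigma(t)$. All the conjugates of $t$ satisfy the same equation, so
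\[
(\sigma^i(t)-t)(\sigma^i(t)+t-b_1)=0\qquad(i=1,2).
\]
Both second factors are therefore divisible by $\pi^{r-j}$, and so is their difference $\sigma^2(t)-\sigma(t)$. Hence $j\geq r/2>2e$, as required.

Let $y\in Y$. Since $\sigma(yB'y^{-1})=y\sigma(B')y^{-1}$, the line stabilised by $yB'y^{-1}$ is also $\sigma$-stable modulo $\varpi^2$. Its reduction is thus defined over $\cO_2$. Let $\Lambda_y\subset\cO_2^2$ be the image of this reduction under $\phi$. For $h\in K$, we have $hy\in Y$ if and only if $h^{-1}\phi(h)\in\phi(yU'y^{-1})$. So the fibre of $Y\to K\backslash G_{L,r}$ through $y$ is $Ay$, where
\[
A=\{X\in\fg_2\mid\phi(X)-X\in\fa\},\qquad\fa=\{X\mid X\cO_2^2\subseteq\Lambda_y,\ X\Lambda_y=0\}.
\]
If $\xi(\fa)$ were zero, the matrix defining $\xi$ would stabilise $\Lambda_y$, and $\varpi$ would be a square in $\cO_2$. This is not so. By Lemma~\ref{lem:additive} and (C3), the character $\Psi\circ\xi$ of $K^\phi$ does not occur in the cohomology of $Y$.

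Finally, if $b\in S$, then $b$ and $\phi(b)$ have the same image in $\phi(B')/\phi(U')$. The characteristic polynomial of $b$ is thus $\phi$-fixed, and hence constant on $S^0$. So $S^0$ is unipotent, and by (C1) the cohomology of $\tX$ is that of $Y$ up to a shift.
\end{proof}

\begin{thm}\label{thm:linear}
Let $\bG$ be $\GL_n$ or $\SL_n$, with $n\geq2$.
\begin{enumerate}
\item[(a)] If $(n,p)\neq(2,2)$, then for every $m$, every irreducible representation of $G_{F,m}$ occurs in the cohomology of a tame admissible variety with $G^{\Sigma}_{L,r}=G_{F,m}$.
\item[(b)] If $n=p=2$, this is false for every $m\geq5$.
\item[(c)] For all $n$ and $p$, and all $m\geq2$, there is a separable quadratic extension $L/\Fur$ and an admissible variety $\tX^{\Sigma}_{L,2m}(\bB')$ which is finite and contains a free $G_{F,m}$-orbit. It therefore affords every irreducible representation of $G_{F,m}$.
\end{enumerate}
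\end{thm}

\begin{proof}
Part (c) follows from Lemma~\ref{lem:admissible}, together with Theorem~\ref{thm:finite}(a) for odd $p$ and Proposition~\ref{prop:wild} for $p=2$. For $m=1$, part (a) is \cite{DL}, Corollary~7.7, with $L=\Fur$. For $m\geq2$ and odd $p$ it follows from (c). If $m\geq2$, $p=2$ and $n\geq3$, then one of $n$ and $n-1$ is odd and at least $3$, and Proposition~\ref{prop:odd} applies. Part (b) follows from Proposition~\ref{prop:negative}, since the character $\Psi\circ\xi$ does not depend on $L$, $r$ or $\bB'$.
\end{proof}

\section{Further directions}

Our theorems locate every irreducible representation in cohomology, but they do not isolate it. For the variety in \eqref{eq:St}, it is asked in \cite{St11}, Section~6, whether the action of $S/S^0$ separates the irreducible constituents. Taking isotypic parts does not do so. Here $S\cap\fg^\phi=\fb^\phi$, so the restriction of $R_{\bB'}(\theta)$ to $\fg^\phi$ contains $\Ind_{\fb^\phi}^{\fg^\phi}\theta$. If $\theta$ is trivial on $\ft^\phi$, this contains both trivial and non-trivial characters, and otherwise it contains non-nilpotent ones. Hence no $R_{\bB'}(\theta)$ is an irreducible nilpotent representation. It would be interesting to find further geometric correspondences that cut these representations down, and to compare the result with the varieties of \cite{IN}.

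Three cases are not covered above. First, when $p$ is odd and bad for $\bG$, Theorem~\ref{thm:exhaustion} gives every representation of every $G_{F,m}$, but for $m\geq2$ only with $r_0>e/2$. For the other values of $r$ the obstacle is Lemma~\ref{lem:Jordan}. Secondly, for $p=2$ and $n\geq3$, the tame varieties of Proposition~\ref{prop:odd} give each representation in an individual cohomology group, and we have not shown that it survives in the alternating sum. Thirdly, for $p=2$ we have treated only $\GL_n$ and $\SL_n$. The elements $H_\gamma$ can be linearly dependent in characteristic two, for instance in type $D_4$, so a general result will need a replacement for Lemma~\ref{lem:cascade}(b).

\begin{thebibliography}{99}

\bibitem{Chan} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem{ChenFlags} Z.~Chen, \emph{Flags and orbits of connected reductive groups over local rings}, Math. Ann. \textbf{376} (2020); arXiv:1904.00769.

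\bibitem{ChenJordan} Z.~Chen, \emph{Jordan induction for $\GL_n(\cO)$}, arXiv:2609.35393.

\bibitem{CS1} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. (N.S.) \textbf{23} (2017); arXiv:1604.01615.

\bibitem{CS2} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher level Deligne--Lusztig representations II: odd levels}, arXiv:2311.05354.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem{Hill} G.~Hill, \emph{A Jordan decomposition of representations for $\GL_n(\cO)$}, Comm. Algebra \textbf{21} (1993), 3529--3543.

\bibitem{Iv1} A.~B.~Ivanov, \emph{Ramified automorphic induction and zero-dimensional affine Deligne--Lusztig varieties}, Math. Z. \textbf{288} (2018).

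\bibitem{Iv2} A.~B.~Ivanov, \emph{Ordinary $\GL_2(F)$-representations in characteristic two via affine Deligne--Lusztig constructions}, arXiv:1802.02456.

\bibitem{IN} A.~B.~Ivanov and S.~Nie, \emph{Deep level Deligne--Lusztig induction for tamely ramified tori}, arXiv:2601.06929.

\bibitem{Kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{Kostant} B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012); arXiv:1101.5382.

\bibitem{Letellier} E.~Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem{LNY} B.~Liu, S.~Nie and Z.~Yu, \emph{A geometric construction of supercuspidal representations}, arXiv:2610.34326.

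\bibitem{Lu79} G.~Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 171--175.

\bibitem{Lu04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory \textbf{8} (2004), 1--14.

\bibitem{Nie} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem{St09} A.~Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory \textbf{13} (2009), 636--656.

\bibitem{St11} A.~Stasinski, \emph{Extended Deligne--Lusztig varieties for general and special linear groups}, Adv. Math. \textbf{226} (2011), 2825--2853; arXiv:0911.4593.

\bibitem{Yu} Z.~Yu, \emph{Scalar products of generic parahoric Lusztig inductions}, arXiv:2508.12057.

\end{thebibliography}

\end{document}
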